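\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\Dix}{\mathrm{Tr}_\omega}
\newcommand{\Av}{\mathrm{Av}_\omega}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\J}{\mathfrak{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\title{On Weyl's Law and semi-Riemannian Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of Strohmaier's theorem that the spectral triple
of a compact semi-Riemannian spin manifold determines its dimension, its volume
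form and its signature. Both of his trace formulas are obtained by
differentiating Weyl's law with respect to the metric, a step which is
justified by convexity. We need neither pseudodifferential operators, nor
Connes' trace theorem, nor the classification of admissible fundamental
symmetries. The theorem for noncommutative tori follows, and the assumption
that the center is trivial can be dropped.
\end{abstract}

\noindent{\small {\bf Mathematics Subject Classification (2020):}
58B34, 58J50, 46C20, 53C50}

\section{Introduction}

Weyl's law expresses the dimension and the total volume of a compact Riemannian
manifold through the growth of the eigenvalues of its Laplacian. In
noncommutative geometry this observation becomes a theory of integration, in
which the integral is a Dixmier trace (see \cite{Connes,GVF}). The usual link
between the two kinds of integral is Connes' trace theorem \cite{Connes88}. It
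computes the Dixmier trace of a classical pseudodifferential operator of order
$-n$ on an $n$-dimensional manifold from its principal symbol.

Strohmaier \cite{Str} extended this picture to indefinite metrics. The Dirac
operator $D$ then acts on a Krein space, and a fundamental symmetry $\J$ is
used to form the positive operator
$\Delta_\J=(1+\frac12(D^*D+DD^*))^{1/2}$. His main theorem says that
$\Delta_\J^{-1}$ lies in $\mathcal L^{n+}$ and that, for every admissible $\J$,
the numbers $\Dix(f\Delta_\J^{-n})$ and $\Dix(fD^2\Delta_\J^{-n-2})$ give the
integral of $f$ and the signature. It is proved for compact spin manifolds
(\cite{Str}, Theorem 6.8) and for noncommutative tori with trivial center
(Theorem 7.7), and it is conjectured for the remaining tori (section 8). The
proof first classifies the admissible symmetries. It then uses that the powers
of $\Delta_\J$ are classical pseudodifferential operators, applies Connes'
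theorem, and integrates over the cosphere bundle. Later accounts of the theory
are \cite{Suij,Franco}.

Recently Ponge \cite{Ponge1,Ponge2} has derived Connes' integration formula
and trace theorem from Weyl laws for conformally deformed operators. Our
starting point is similar. His conclusions are much stronger than is needed
here, and they rest on double operator integrals and a refinement of a lemma of
Connes, Sukochev and Zanin. To include a factor such as $D^2\Delta_\J^{-2}$
that approach also uses the pseudodifferential calculus.

In this paper we replace these tools by the fact that a convex function lies
above its tangents. For $L=\Delta_\J^2$ and a symmetric second order
differential operator $P$ with scalar symbol, this gives
\begin{gather*}
 \Dix\big((L+tP)^{-n/2}\big)\geq \Dix(L^{-n/2})-\tfrac n2\,t\,\Dix(PL^{-n/2-1})
\end{gather*}
for small $t$ of either sign. By Weyl's law the left hand side is a multiple
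of a Riemannian volume, so the last trace is determined by the first variation
of that volume. Strohmaier's formulas are the cases $P=fL$ and $P=fD^2$ of the
resulting linear identity. The device of extracting a density from perturbed
eigenvalue asymptotics by convexity is borrowed from semiclassical analysis,
where one perturbs the potential (see \cite{LS,Frank}). Here we perturb the
metric, and this is what detects the signature.

Sections 2 and 3 contain the analysis. We take for granted the basic properties
of Dixmier traces, the variational principles for eigenvalues and the
$L^2$-theory of second order elliptic differential operators. Even Weyl's law
is proved. Sections 4 and 5 treat manifolds and tori.

\section{Dixmier traces}

Let $\mu_1(T)\geq\mu_2(T)\geq\ldots$ be the singular values of a compact
operator $T$, and put $\sigma_m(T)=\sum_{j\leq m}\mu_j(T)$. The ideal
$\mathcal L^{p+}$ is defined by $\sigma_m(T)=O(m^{1-1/p})$ if $p>1$ and by
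$\sigma_m(T)=O(\ln m)$ if $p=1$. Throughout, $\omega$ is an arbitrary dilation
invariant state on $l^\infty$ which extends the limit. For a sequence with
partial sums $O(\ln m)$ we write
\begin{gather*}
 \Av(x_j):=\omega\Big(m\mapsto\frac1{\ln m}\sum_{j\leq m}x_j\Big),
\end{gather*}
the term $m=1$ being ignored. The Dixmier trace is the linear functional on
$\mathcal L^{1+}$ with $\Dix(T)=\Av(\mu_j(T))$ for $T\geq0$. It satisfies
$\Dix(BT)=\Dix(TB)$ for bounded $B$ (see \cite{Connes}, section IV.2). If
$T\geq0$ and $(e_j)$ is orthonormal, then
$\sum_{j\leq m}\langle e_j,Te_j\rangle\leq\sigma_m(T)$ by Ky Fan's maximum
principle. Hence
\begin{gather}\label{fan}
 \Av(\langle e_j,Te_j\rangle)\leq\Dix(T),\qquad 0\leq T\in\mathcal L^{1+}.
\end{gather}
The following consequence is well known (compare \cite{GVF}, Lemma 7.17).

\begin{lem}\label{diag}
 Let $0\leq V\in\mathcal L^{1+}$ and let $(e_j)$ be an orthonormal basis with
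 $Ve_j=\mu_j(V)e_j$. Then $\Dix(BV)=\Av(\langle e_j,BVe_j\rangle)$ for all
 bounded $B$. In particular $|\Dix(BV)|\leq\Vert B\Vert\,\Dix(V)$.
\end{lem}
\begin{proof}
 Put $\phi(B)=\Dix(BV)-\Av(\langle e_j,BVe_j\rangle)$. For $B\geq0$ we have
 $\Dix(BV)=\Dix(B^{1/2}VB^{1/2})=\Dix(V^{1/2}BV^{1/2})$, because $XX^*$ and
 $X^*X$ have the same singular values. So $\phi(B)\geq0$ by (\ref{fan}). A
 positive linear functional with $\phi(1)=0$ vanishes.
\end{proof}

\section{Weyl's law and its first variation}

Let $M$ be a closed $n$-dimensional manifold with a smooth positive density,
and let $E$ be a hermitian bundle of rank $N$ over $M$. We say that a
differential operator $P$ on $E$ has symbol $p$ if locally
\begin{gather*}
 P=-\sum p^{ij}\partial_i\partial_j+\textrm{terms of order at most one},
\end{gather*}
with complex valued functions $p^{ij}=p^{ji}$. An operator $L$ is of Laplace
type if it is symmetric and has a positive definite symbol $h$. Then $h$ is a
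Riemannian metric on $T^*M$ with volume element $dv_h=\det(h^{ij})^{-1/2}dx$.

Such an $L$ is essentially selfadjoint on $C^\infty(E)$. Its closure, again
called $L$, has compact resolvent and smooth eigenvectors, and its domain is
the Sobolev space $H^2$. For large $b$ the form
$\langle\psi,L\psi\rangle+b\Vert\psi\Vert^2$ is equivalent to
$\Vert\psi\Vert_{H^1}^2$ (see e.g. \cite{Taylor}, chapter 5). We set
\begin{gather*}
 C:=\frac{N\,\vol(B^n)}{(2\pi)^n}=\frac{N}{2^{n-1}\pi^{n/2}\,n\,\Gamma(n/2)},
\end{gather*}
where $B^n$ is the Euclidean unit ball.

The next theorem is classical (see \cite{BGV}, Corollary 2.43). To show that it
conceals no symbolic calculus we include the variational proof, using the IMS
localization formula (see \cite{CFKS}, section 3.1).

\begin{theorem}[Weyl]
 Let $L$ be of Laplace type with symbol $h$. The number $\nu(\lambda)$ of its
 eigenvalues below $\lambda$ satisfies
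 $\nu(\lambda)\sim C\,\vol_h(M)\,\lambda^{n/2}$ as $\lambda\to\infty$.
\end{theorem}
\begin{proof}
 Fix $0<\epsilon<1$. Around any point take coordinates with
 $h^{ij}=\delta^{ij}$ at that point, and a frame of $E$ in which
 $\Vert\psi\Vert^2=\int|\psi|^2dx$. If the chart is small enough, then
 $|dv_h/dx-1|\leq\epsilon$ on it, and integration by parts gives
 \begin{gather*}
  \big|\langle\psi,L\psi\rangle-\Vert\partial\psi\Vert^2\big|
  \leq\epsilon\Vert\partial\psi\Vert^2+b\Vert\psi\Vert^2
 \end{gather*}
 for some $b$ and all smooth $\psi$ with compact support in the chart. Choose
 disjoint open cubes $Q_1,\ldots,Q_l$ in such charts so that the rest of $M$
 has volume less than $\epsilon$. Cover this compact rest by further open cubes
 $Q_{l+1},\ldots,Q_m$ in such charts, of total volume less than $\epsilon$.

 Take real $\chi_\alpha\in C_0^\infty(Q_\alpha)$ with $\sum\chi_\alpha^2=1$.
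 Summing the identities
 $[[L,\chi_\alpha],\chi_\alpha]=-2h(d\chi_\alpha,d\chi_\alpha)$ we find
 $\sum\chi_\alpha L\chi_\alpha=L+\sum h(d\chi_\alpha,d\chi_\alpha)$, so that
 \begin{gather*}
  (1-\epsilon)\sum_\alpha\Vert\partial(\chi_\alpha\psi)\Vert^2
  \leq\langle\psi,L\psi\rangle+b'\Vert\psi\Vert^2,\qquad\psi\in C^\infty(E).
 \end{gather*}
 Let $\nu_\alpha$ be the counting function of the Dirichlet Laplacian on
 $L^2(Q_\alpha,\cz^N)$. We apply the min-max principle to two isometries, the
 extension by zero from $Q_1\cup\ldots\cup Q_l$ and the map
 $\psi\mapsto(\chi_\alpha\psi)_\alpha$. This yields
 \begin{gather*}
  \sum_{\alpha\leq l}\nu_\alpha\Big(\frac{\lambda-b}{1+\epsilon}\Big)
  \leq\nu(\lambda)\leq
  \sum_{\alpha\leq m}\nu_\alpha\Big(\frac{\lambda+b'}{1-\epsilon}\Big).
 \end{gather*}
 If $Q_\alpha$ has side $d$, the Dirichlet eigenvalues are $(\pi/d)^2|y|^2$,
 $y\in\{1,2,\ldots\}^n$, each taken $N$ times. Thus
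 $\nu_\alpha(\lambda)\sim Cd^n\lambda^{n/2}$. Now divide by $\lambda^{n/2}$,
 let $\lambda\to\infty$, and then let $\epsilon\to0$.
\end{proof}

For strictly positive $L$ the theorem says that
$\mu_j(L^{-n/2})\sim C\,\vol_h(M)/j$. Therefore
\begin{gather}\label{weyl}
 L^{-1/2}\in\mathcal L^{n+},\qquad\Dix(L^{-n/2})=C\,\vol_h(M).
\end{gather}
We now differentiate this identity. The resulting formula is a special case of
Connes' theorem; what matters for us is the way it is proved.

\begin{pro}\label{var}
 Let $L\geq1$ be of Laplace type with symbol $h$, and let $P$ have symbol $p$.
 Then $PL^{-1}$ is bounded and
 \begin{gather*}
  \Dix(PL^{-n/2-1})=\frac Cn\int_M\tr(h^{-1}p)\,dv_h.
 \end{gather*}
\end{pro}
\begin{proof}
 Boundedness follows from $\dom(L)=H^2$. Both sides are linear in $P$, and the
 formal adjoint of $P$ has symbol $\overline p$. We may therefore assume that
 $P$ is symmetric and $p$ is real. Since $|\langle\psi,P\psi\rangle|$ is
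 bounded by a multiple of $\Vert\psi\Vert^2_{H^1}$, hence of
 $\langle\psi,L\psi\rangle$, the operator $L+tP$ is strictly positive and of
 Laplace type for small real $t$.

 Put $s=n/2$, and let $(e_j)$ be an orthonormal basis with
 $Le_j=\lambda_je_j$, $\lambda_1\leq\lambda_2\leq\ldots$ By convexity,
 \begin{gather*}
  x^{-s}\geq\lambda_j^{-s}-s\lambda_j^{-s-1}(x-\lambda_j),\qquad x>0.
 \end{gather*}
 By the spectral theorem we may substitute $L+tP$ for $x$ and take the
 expectation value in $e_j$. This gives
 \begin{gather*}
  \langle e_j,(L+tP)^{-s}e_j\rangle
  \geq\lambda_j^{-s}-st\,\langle e_j,PL^{-s-1}e_j\rangle.
 \end{gather*}
 Apply $\Av$, using (\ref{fan}) on the left and Lemma \ref{diag} with
 $B=PL^{-1}$, $V=L^{-s}$ on the right. By (\ref{weyl}) the result is
 \begin{gather*}
  C\,\vol_{h+tp}(M)\geq C\,\vol_h(M)-st\,\Dix(PL^{-s-1}).
 \end{gather*}
 The two sides are differentiable in $t$ and agree at $t=0$, so their
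 derivatives agree there too. Finally,
 $\vol_{h+tp}(M)=\int_M\det(1+th^{-1}p)^{-1/2}dv_h$ has derivative
 $-\frac12\int_M\tr(h^{-1}p)\,dv_h$ at $t=0$.
\end{proof}

\section{Semi-Riemannian spectral triples}

We recall the setting of \cite{Str}. In a semi-Riemannian spectral triple
$(\alg,D,\Hilbert)$ the algebra $\alg$ acts on a Krein space $\Hilbert$ with
inner product $(\cdot,\cdot)$ and adjoint ${}^+$, and $D=D^+$ has bounded
commutators with $\alg$. Let $\Omega^1$ be the span of the operators $a[D,b]$
with $a,b\in\alg$. A fundamental symmetry is an operator $\J=\J^+=\J^{-1}$ for
which $\langle\cdot,\cdot\rangle=(\cdot,\J\cdot)$ is a Hilbert space scalar
product. The corresponding adjoint is $A^*=\J A^+\J$. All these scalar products
are equivalent, so that $\mathcal L^{p+}$ and $\Dix$ are the same for all $\J$.

If $\dom(D)\cap\J\dom(D)$ is dense, $\Delta_\J$ denotes the positive square
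root of the operator associated with the closed form
\begin{gather*}
 \Vert\psi\Vert^2+\tfrac12\Vert D\psi\Vert^2+\tfrac12\Vert D\J\psi\Vert^2
\end{gather*}
on this space. The unitary $\J$ preserves the form and hence commutes with
$\Delta_\J$. One fixes a reference symmetry $\J_0$ and calls $\J$ smooth if
$\Delta_\J$ and $\Delta_{\J_0}$ define the same Sobolev scale. The triple is
$n^+$-summable if $\Delta_\J^{-1}\in\mathcal L^{n+}$ for one, equivalently for
every, smooth $\J$. Put $\Hilbert^\infty=\bigcap_m\dom(\Delta_{\J_0}^m)$.

\begin{definition}
 A fundamental symmetry $\J$ is weakly admissible if
 \begin{enumerate}
  \item[(a)] $\J\Hilbert^\infty\subset\Hilbert^\infty$,
  \item[(b)] $\J a=a\J$ for all $a\in\alg$,
  \item[(c)] $\J\Omega^1\J\subset\Omega^1$.
 \end{enumerate}
\end{definition}

An admissible symmetry in the sense of \cite{Str} is a smooth one which
satisfies (b), (c) and further conditions on the grading and on forms of higher
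degree. Smoothness implies (a), since $\J$ commutes with $\Delta_\J$. Thus
every admissible symmetry is weakly admissible.

Now let $(M,g)$ be a closed, oriented and time-oriented semi-Riemannian spin
manifold of dimension $n$, where $g$ has $k$ negative directions. Its spinor
bundle $S$ has rank $2^{[n/2]}$. It carries a non-degenerate hermitian form and
a Clifford multiplication with
\begin{gather}\label{cliff}
 \gamma(\xi)\gamma(\eta)+\gamma(\eta)\gamma(\xi)=2g(\xi,\eta),\qquad
 \gamma(\xi)^+=(-1)^k\gamma(\overline\xi)
\end{gather}
for complex covectors $\xi,\eta$. The first relation shows that $\gamma$ is
injective. The canonical triple consists of $\alg=C^\infty(M)$,
$\Hilbert=L^2(M,S)$ and the closure $D$ of $\I^k$ times the Dirac operator (see
\cite{Baum}). The principal symbol of $D$ is $\I^k\gamma(\xi)$, and $\Omega^1$
consists of the Clifford multiplications by smooth complex one-forms.

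The reference symmetry $\J_0$ is a constant multiple of
$\gamma(\xi_1)\cdots\gamma(\xi_k)$, where the $\xi_i$ form a local oriented
orthonormal frame of a maximal negative definite subbundle of $T^*M$. It
preserves $C^\infty(S)$ and satisfies (b) and (c). From these three properties
alone the proof below shows that $\Delta_{\J_0}^2$ is of Laplace type. Hence
$\Hilbert^\infty=C^\infty(S)$ by elliptic regularity, and $\J_0$ is weakly
admissible.

\begin{theorem}[Strohmaier]\label{main}
 The canonical triple of $M$ is $n^+$-summable. Let $\J$ be any weakly
 admissible fundamental symmetry. Then $\Delta_\J^{-1}\in\mathcal L^{n+}$, the
 operator $D^2\Delta_\J^{-2}$ is bounded, and for all $f\in C^\infty(M)$
 \begin{gather}
  \int_Mf\,dv_g=c(n)\,\Dix(f\Delta_\J^{-n}),\label{int}\\
  \Dix(fD^2\Delta_\J^{-n-2})=(-1)^k\,\frac{n-2k}n\,\Dix(f\Delta_\J^{-n}),\label{sig}
 \end{gather}
 where $dv_g$ is the semi-Riemannian volume element and
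 $c(n)=2^{n-[n/2]-1}\pi^{n/2}\,n\,\Gamma(n/2)$.
\end{theorem}
\begin{proof}
 By (a) and (b), $\J$ is a $C^\infty(M)$-linear map of $C^\infty(S)$, that is, a
 smooth bundle endomorphism. Testing with sections supported near a point shows
 that $(\cdot,\J\cdot)$ is positive semi-definite on each fibre. Being
 non-degenerate, it is a hermitian metric on $S$.

 By (c), for every real covector $\xi$ there is a unique complex covector $r\xi$
 with
 \begin{gather*}
  \gamma(r\xi)=(-1)^k\J\gamma(\xi)\J=\gamma(\xi)^*.
 \end{gather*}
 The Krein adjoint multiplies the middle expression by $(-1)^k$, so $r\xi$ is
 real by (\ref{cliff}). From $\J^2=1$ we get $r^2=1$. The real bilinear form
 \begin{gather}\label{h}
  h(\xi,\eta):=g(r\xi,\eta)
  =\tfrac12\big(\gamma(\xi)^*\gamma(\eta)+\gamma(\eta)\gamma(\xi)^*\big)
 \end{gather}
 is positive definite, and taking adjoints shows that it is symmetric. As
 $g=h(r\,\cdot,\cdot)$, the involution $r$ is $h$-symmetric. In an
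 $h$-orthonormal eigenbasis of $r$ the form $g$ is diagonal with entries $\pm1$,
 and exactly $k$ of them are negative. Hence
 \begin{gather}\label{two}
  dv_h=dv_g,\qquad\tr(h^{-1}g)=n-2k.
 \end{gather}

 By (\ref{h}), the differential operator $L=1+\frac12(D^*D+DD^*)\geq1$ on
 $C^\infty(S)$ is of Laplace type with symbol $h$. The selfadjoint operator
 $\Delta_\J^2$ extends it and is therefore its closure. So
 $\Delta_\J^{-1}\in\mathcal L^{n+}$ by (\ref{weyl}), and $D^2\Delta_\J^{-2}$ is
 bounded. Now apply Proposition \ref{var}, where $C=1/c(n)$, and use
 (\ref{two}). The operator $P=fL$ has symbol $fh$ and gives (\ref{int}). The
 operator $P=fD^2$ has symbol $(-1)^kfg$ and gives (\ref{sig}).
\end{proof}

We did not have to identify $\J$, but this is now immediate. The map $r$ is a
spacelike reflection. The fundamental symmetry $\J_r$, built like $\J_0$ from
the $(-1)$-eigenbundle of $r$, conjugates each $\gamma(\xi)$ in the same way as
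$\J$. By Schur's lemma $\J=z\J_r$ on each fibre. Here $z^2=1$ and $z>0$, so
$\J=\J_r$.

\section{The noncommutative tori}

Let $\theta$ be any real antisymmetric bilinear form on $\rz^n$. The algebra
$\alg_\theta$ consists of the series $a=\sum_{y\in\zz^n}a(y)u(y)$ with rapidly
decreasing coefficients, where the $u(y)$ are unitaries with
$u(y)u(z)=e^{\I\pi\theta(y,z)}u(y+z)$. Its trace is $\tau(a)=a(0)$. The $u(y)$
form an orthonormal basis of the GNS space $\Hilbert_\tau$, on which
$\alg_\theta$ acts boundedly from the left and from the right. Since
\begin{gather}\label{conj}
 u(z)u(y)u(z)^{-1}=e^{2\pi\I\theta(z,y)}u(y),
\end{gather}
the center of $\alg_\theta$ consists of the series supported in the subgroup
\begin{gather*}
 \Lambda=\{y\in\zz^n\;;\;\theta(z,y)\in\zz\textrm{ for all }z\in\zz^n\}.
\end{gather*}

Let $S_{n,k}$ be the spinor module of $\rz^n$ with the standard metric having
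$k$ negative directions, and let $\gamma_1,\ldots,\gamma_n$ be its Clifford
generators, the negative ones coming first. The semi-Riemannian torus is the
triple $(\alg_\theta,D,\Hilbert_\tau\otimes S_{n,k})$, where $\alg_\theta$ acts
from the left and $D$ is the closure of
\begin{gather*}
 u(y)\otimes v\mapsto2\pi\I^k\,u(y)\otimes\gamma(y)v.
\end{gather*}
The reference symmetry $\J_0$ is a multiple of $\gamma_1\cdots\gamma_k$. The
operator $\Delta_{\J_0}^2$ multiplies $u(y)\otimes v$ by $1+4\pi^2|y|^2$, and
$[D,u(y)]=2\pi\I^ku(y)\gamma(y)$. Hence
$\Hilbert^\infty=\alg_\theta\otimes S_{n,k}$ and
$\Omega^1=\sum_j\alg_\theta\gamma_j$, and $\J_0$ is weakly admissible.

\begin{lem}\label{central}
 A weakly admissible fundamental symmetry $\J$ of the torus is a matrix with
 entries in the center of $\alg_\theta$.
\end{lem}
\begin{proof}
 The operator $b=\J_0\J$ is positive for the scalar product of $\J_0$, since
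 $(\psi,\J_0b\psi)=(\psi,\J\psi)$. Its square $\J_0(\J\J_0\J)$ is a multiple of
 $\J_0(\J\gamma_1\J)\cdots(\J\gamma_k\J)$. By (c) it is a matrix over
 $\alg_\theta$, and so it commutes with all right multiplications. The same then
 holds for its positive square root $b$, and for $\J=\J_0b$.

 Let $(v_i)$ be a basis of $S_{n,k}$. By (a) we can write
 $\J(1\otimes v_i)=\sum_jz_{ji}\otimes v_j$ with $z_{ji}\in\alg_\theta$. As $\J$
 commutes with multiplication from both sides,
 $\J(a\otimes v_i)=\sum_jaz_{ji}\otimes v_j=\sum_jz_{ji}a\otimes v_j$ for all
 $a\in\alg_\theta$.
\end{proof}

\begin{theorem}
 For every $\theta$ the semi-Riemannian torus is $n^+$-summable. For every
 weakly admissible $\J$ and all $a\in\alg_\theta$
 \begin{gather*}
  \Dix(a\Delta_\J^{-n})=\frac{\tau(a)}{c(n)},\qquad
  \Dix(aD^2\Delta_\J^{-n-2})=(-1)^k\,\frac{n-2k}n\,\frac{\tau(a)}{c(n)}.
 \end{gather*}
\end{theorem}
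\begin{proof}
 {\bf First step: central elements.} Choose a basis $y_1,\ldots,y_d$ of
 $\Lambda$ and put $w(\sum m_iy_i)=\prod u(y_i)^{m_i}$. Choose representatives
 $z$ of $\zz^n/\Lambda$, among them $0$, and put $w(y+z)=w(y)u(z)$ for
 $y\in\Lambda$. For every $z\in\zz^n$ the element $w(z)$ then differs from
 $u(z)$ by a phase, and $w(y)w(z)=w(y+z)$ for all $y\in\Lambda$.

 Define a unitary $W:\Hilbert_\tau\to L^2(\rz^n/\zz^n)$ by
 $Ww(z)=e^{2\pi\I z\cdot x}$. Then $W\otimes1$ is an isomorphism of Krein spaces
 which carries $D$ to the operator of the canonical triple of the flat torus. It
 carries a central element $a$ to multiplication by the smooth function $Wa$,
 whose integral is $\tau(a)$. By Lemma \ref{central} it carries $\J$ to a smooth
 matrix valued function. The coefficients in
 $\J\gamma_j\J=\sum_ia_{ij}\gamma_i$ are central too, because the $\gamma_i$ are
 linearly independent. So the image of $\J$ is weakly admissible on the flat
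 torus. Theorem \ref{main} now gives the summability, the boundedness of
 $D^2\Delta_\J^{-2}$, and both formulas for central $a$.

 {\bf Second step: the other Fourier modes.} Let $X$ be $\Delta_\J^{-n}$ or
 $D^2\Delta_\J^{-n-2}$. By Lemma \ref{diag} the functional $a\mapsto\Dix(aX)$ is
 norm continuous. It remains to show that $\Dix(u(y)X)=0$ for $y\notin\Lambda$.
 Choose $z\in\zz^n$ with $\theta(z,y)\notin\zz$ and let
 $U\psi=u(z)\psi u(z)^{-1}$. By (\ref{conj}) the unitary $U$ is diagonal in the
 Fourier basis and commutes with $D$. It commutes with $\J$ by Lemma
 \ref{central}, and therefore with $X$. Hence
 \begin{gather*}
  \Dix(u(y)X)=\Dix(Uu(y)XU^{-1})=e^{2\pi\I\theta(z,y)}\,\Dix(u(y)X),
 \end{gather*}
 and this number must vanish.
\end{proof}

For trivial center this contains Theorem 7.7 of \cite{Str}. The general case
confirms the conjecture made in section 8 of that paper.

\section{Outlook}

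It is also asked in \cite{Str} under which conditions the two trace functionals
of an abstract semi-Riemannian spectral triple are independent of $\J$. We have
not addressed this question. The convexity argument in Proposition \ref{var}
uses no geometry, however, and it may be of help for triples in which the
leading eigenvalue asymptotics of $\Delta_\J^2+tP$ can be computed.

\begin{thebibliography}{99}

\bibitem{Baum} H. Baum, \emph{Spin-Strukturen und Dirac-Operatoren \"uber
pseudoriemannschen Mannigfaltigkeiten}, Teubner, Leipzig, 1981.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat Kernels and Dirac
Operators}, Springer, 1992.

\bibitem{Connes88} A. Connes, The action functional in non-commutative geometry,
\emph{Comm. Math. Phys.} 117 (1988), 673--683.

\bibitem{Connes} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon,
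\emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem{Franco} N. Franco, Lorentzian approach to noncommutative geometry,
arXiv:1108.0592.

\bibitem{Frank} R. L. Frank, Weyl's law under minimal assumptions,
arXiv:2202.00323.

\bibitem{GVF} J. M. Gracia-Bond\'{\i}a, J. C. V\'arilly and H. Figueroa,
\emph{Elements of Noncommutative Geometry}, Birkh\"auser, 2001.

\bibitem{LS} E. H. Lieb and B. Simon, The Thomas--Fermi theory of atoms,
molecules and solids, \emph{Adv. Math.} 23 (1977), 22--116.

\bibitem{Ponge1} R. Ponge, Noncommutative geometry, spectral asymptotics, and
semiclassical analysis, I. Main results, arXiv:2604.15008.

\bibitem{Ponge2} R. Ponge, A noncommutative geometric approach to
Birman--Solomyak's Weyl laws, with applications to Connes' trace theorem,
arXiv:2612.02054.

\bibitem{Str} A. Strohmaier, On noncommutative and semi-Riemannian geometry,
arXiv:math-ph/0110001.

\bibitem{Suij} W. D. van Suijlekom, The noncommutative Lorentzian cylinder as an
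isospectral deformation, arXiv:math-ph/0310009.

\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations I},
Springer, 1996.

\end{thebibliography}

\end{document}
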